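\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\dlim}{\underleftrightarrow{\lim}\,}
\newcommand{\dlimn}[1]{\underleftrightarrow{\lim}^{#1}}
\newcommand{\A}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
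\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\KK}{\mathbb K}
\newcommand{\Zee}{\mathbb Z}
\newcommand{\hrar}{\hookrightarrow}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}
\pagestyle{plain}
\title{Sato Grassmannians and the iteration of the Beilinson category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimensional torsor and the determinantal gerbe on the Beilinson category $\dlim\A$ are known to exist and to be multiplicative when the exact category $\A$ is idempotent complete. We give a necessary and sufficient condition, valid for every exact category. We then decide it for the iterated categories $\dlimn{n}P(R)$, where $P(R)$ is the category of finitely generated projective modules over a commutative Noetherian ring: it holds if and only if $K_{-1}(R)=\dots=K_{-n}(R)=0$. The proof rests on a classification of elementary $n$-Tate modules by the subcomplexes of a cross-polytope, and on a computation of the $K$-theory of their endomorphism rings which extends Saito's delooping theorem for these categories. Finally we show that, for $n\geq3$, the category $\dlimn{n}P(R)$ is idempotent complete if and only if $R$ is Artinian.
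\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Take a field $k$ and the space $V=k((t_1))\cdots((t_n))$. For $n=1$, Kapranov \cite{ka} used the lattices of $V$ to define a $\Zee$-torsor $\Dim(V)$ and a $k^*$-gerbe $\Det(V)$, both multiplicative in short exact sequences. For larger $n$, one reaches $V$ by applying $n$ times Beilinson's construction $\A\mapsto\dlim\A$ \cite{be} to finite dimensional vector spaces. Repeating Kapranov's argument at each stage requires control of the Sato Grassmannian $\Gamma(X)$ of an object $X\in\dlim\A$ over a rather general exact category $\A$.

Previdi \cite{pr} unified $\Dim$ and $\Det$ in a determinantal torsor $\D_h(X)$, and proved their multiplicativity for partially abelian $\A$. B\"uhler observed that such categories are abelian (see the introduction of \cite{bgw1}), so this hypothesis does not survive iteration. The strongest results we know are those of Braunling, Groechenig and Wolfson. For idempotent complete $\A$ they prove that $\Gamma(X)$ is directed and codirected \cite{bgw1}, and they construct a multiplicative $K$-theory torsor refining $\Dim$ and $\Det$ \cite{bgw2}. That torsor realizes Saito's equivalence $\KK(\dlim\A)\simeq\KK(\A)\wedge S^1$ of nonconnective spectra \cite{sa}. However, $\dlim$ does not preserve idempotent completeness, and these authors iterate by completing at every stage. This leaves two questions: for which $\A$ is Previdi's theorem true, and does it hold for the categories $\dlimn{n}\A$ themselves?

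Call $\A$ \emph{determinantal} if all the $\D_h(X)$ are torsors and are multiplicative. We prove that an arbitrary exact category is determinantal if and only if every $\Gamma(X)$ is connected and has $H_1(\Gamma(X),\Zee)=0$ (Theorem \ref{general}). For weakly idempotent complete categories this is equivalent to idempotent completeness. It fails for $\dlimn{2}\A$ for a suitable abelian category $\A$.

Our main result, Theorem \ref{iteration}, answers the second question for modules. If $R$ is commutative Noetherian, then $\dlimn{n}P(R)$ is determinantal if and only if $K_{-i}(R)=0$ for $1\leq i\leq n$. In that case all Grassmannians in $\dlimn{n+1}P(R)$ are directed and codirected. The same holds for free modules over any ring, with the additional condition that $[R]$ generates $K_0(R)$. For connected $R$, we show that the objects of $\dlimn{n}P(R)$ outside $P(R)$ are classified by the nonempty subcomplexes $\Sigma$ of the boundary of the $n$-dimensional cross-polytope (Theorem \ref{class}). The endomorphism ring of the object of type $\Sigma$ has $K$-theory $\KK(R)\wedge S|\Sigma|$, where $S$ denotes suspension (Theorem \ref{kth}). The whole sphere corresponds to $R((t_1))\cdots((t_n))$ and gives back Saito's theorem.

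Over a field, we deduce that all the iterated categories are idempotent complete. Thus the $n$-Tate spaces of \cite{ak, pr} agree with the countable ones of \cite{bgw1}, and they are completely classified. For a non-Artinian commutative Noetherian ring and $n\geq3$, on the other hand, $\dlimn{n}P(R)$ is never idempotent complete (Theorem \ref{artin}). So already for $R=\Zee$, Theorem \ref{iteration} applies to categories outside the scope of \cite{bgw1, bgw2}.

The link between Tate modules and $K_{-1}$ is due to Drinfeld \cite{dr}. Our $K$-theory computation follows the method of Schlichting \cite{sc} and Saito \cite{sa}, and its outcome is analogous to the theorem of Pedersen and Weibel on open cones \cite{pw}. For iterations of non-split exact categories, such as finite abelian groups, we obtain only a necessary $K$-theoretic condition (Corollary \ref{neeman}), and we do not decide whether they are determinantal.

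\section{Lattices and determinantal theories}

\subsection{Idempotent completions}
Let $\A$ be an essentially small exact category. It is a full, extension closed subcategory of its idempotent completion $\hA$. By cofinality \cite[II.7, IV.8]{we}, the map $K_i(\A)\to K_i(\hA)$ is injective for $i=0$ and bijective for $i=1$. Moreover, the class of $P\in\hA$ lies in $K_0(\A)$ if and only if $P\oplus B\in\A$ for some $B\in\A$. We call $\A$ \emph{weakly idempotent complete} if its split epimorphisms have kernels. We write $\add(Z)\subset\hA$ for the category of summands of the objects $Z^{\oplus m}$.

\subsection{Lattices}
As in \cite{pr}, all ind- and pro-objects are countable. A \emph{lattice} of $X\in\dlim\A$ is an admissible subobject $L$ with $L\in\Pro^a(\A)$ and $X/L\in\Ind^a(\A)$. We write $L\subset L'$ if $L\to X$ factors through $L'$, and $L\leq L'$ if moreover $L\to L'$ is an admissible monomorphism. The \emph{Sato Grassmannian} $\Gamma(X)$ is the set of lattices, ordered by $\leq$. Topological terms refer to its nerve.

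Let $S_k\A$ be the exact category of admissible filtrations of length $k$. We use the following results of \cite[\S\S5--6]{bgw1}.

\begin{theorem}\label{bgw}
\begin{enumerate}
\item The functor $\dlim\A\to\dlim\hA$ is exact and fully faithful, and $\dlim S_k\A\to S_k\dlim\A$ is an equivalence.
\item $\Gamma(X)$ is nonempty, and $L\leq L'$ implies $L'/L\in\A$.
\item If $\A$ is idempotent complete, then $L\subset L'$ implies $L\leq L'$, and $\Gamma(X)$ is directed and codirected.
\end{enumerate}
\end{theorem}

A \emph{presentation} of $X$ is an increasing sequence $(L_i)_{i\in\Zee}$ in $\Gamma(X)$ such that $X$ is the formal colimit of the $L_i$ and $L_0$ is the formal limit of the $L_0/L_{-i}$. Every lattice is the term $L_0$ of some presentation. If $N$ is another lattice, the maps $N\to X/L_0$ and $L_0\to X/N$ factor through finite stages. Hence $L_{-i}\subset N\subset L_i$ for large $i$.

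\begin{lm}\label{order}
If $L\subset L'$ in $\Gamma(X)$, then $L'/L$ exists in $\hA$. We have $L\leq L'$ if and only if $L'/L\in\A$.
\end{lm}
\begin{proof}
The first assertion is Theorem \ref{bgw} for $\hA$. Suppose $L'/L\in\A$, and take a presentation with $L_0=L$. Then $L'/L_{-i}\in\A$, since $\A$ is closed under extensions. So $L\to L'$ is the limit of the admissible monomorphisms $L/L_{-i}\hrar L'/L_{-i}$ of $\A$, with constant cokernel. The converse is Theorem \ref{bgw}(2).
\end{proof}

\subsection{Determinantal theories}
We recall the definitions of \cite{pr}. Let $\Pp$ be a symmetric Picard category. A \emph{symmetric determinantal theory} $h$ on $\A$ consists of a functor from the isomorphisms of $\A$ to $\Pp$, with $h(0)=\mathbf 1$, and natural isomorphisms $\lambda\colon h(a')\otimes h(a'')\to h(a)$ for the admissible exact sequences $a'\hrar a\epi a''$. These must be associative for filtrations. Also, in a $3\times3$ diagram with exact rows and columns, decomposing the central term by rows and by columns must give the same result, up to the symmetry of $\Pp$. By Deligne \cite[\S4]{de}, such theories are equivalent to symmetric Picard functors $V(\A)\to\Pp$, where $V(\A)$ is the category of virtual objects. One has $\pi_iV(\A)=K_i(\A)$ for $i=0,1$.

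An object of the groupoid $\D_h(X)$ is a family $\Delta(L)\in\Pp$, for $L\in\Gamma(X)$, with isomorphisms
$$\delta\colon\Delta(L)\otimes h(L'/L)\to\Delta(L')\qquad(L\leq L')$$
which are transitive with respect to $\lambda$. The category $\Pp$ acts by tensor product. Taking for $\Pp$ a discrete abelian group $G$ gives $\Dim(X)$. Taking the category of $G$-torsors gives $\Det(X)$.

\begin{definition}
The category $\A$ is \emph{determinantal} if, for all $\Pp$ and $h$ as above, the following hold.
\begin{enumerate}
\item Each $\D_h(X)$ is a $\Pp$-torsor.
\item The sequences $X'\hrar X\epi X''$ of $\dlim\A$ induce natural equivalences $\mu\colon\D_h(X')\otimes_\Pp\D_h(X'')\to\D_h(X)$. These are compatible with the symmetry on direct sums. They carry associativity isomorphisms for filtrations of length $3$, which satisfy the pentagon identity for filtrations of length $4$.
\end{enumerate}
\end{definition}

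\section{The determinantal torsor over an arbitrary exact category}

\subsection{Grassmannians and multiplicativity}
\begin{theorem}\label{general}
For an exact category $\A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\A$ is determinantal.
\item[(b)] $\D_h(X)$ is a $\Pp$-torsor for all $X$, $\Pp$ and $h$.
\item[(c)] For all $X\in\dlim\A$, the poset $\Gamma(X)$ is connected and $H_1(\Gamma(X),\Zee)=0$.
\end{enumerate}
These conditions imply $K_0(\A)=K_0(\hA)$. If $\A$ is weakly idempotent complete, they hold if and only if $\A$ is idempotent complete.
\end{theorem}

\begin{lm}\label{index}
Suppose that all $\Gamma(X)$ are connected, and let $Z=P\oplus Q\in\A$ with $P,Q\in\hA$. Then $[P]\in K_0(\A)$. If $\A$ is split exact, the class of $P$ in $K_0(\add Z)$ is an integral combination of classes of objects of $\A\cap\add Z$.
\end{lm}
\begin{proof}
Let $X=Z((t))$ and $L=Z[[t]]$. Let $g$ act as $t$ on $P((t))$ and as $1$ on $Q((t))$. By full faithfulness, $g$ is an automorphism of $X$ in $\dlim\A$. So $gL$ is a lattice, and $L/gL\cong P$.

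Join $L$ to $gL$ by a finite sequence of lattices $N_j$ in which consecutive terms are comparable. Choose $m$ with $t^mL\subset N_j\subset t^{-m}L$ for all $j$. The difference of two consecutive classes $[N_j/t^mL]$ is, up to sign, the class of an object of $\A$. These differences add up to $[P]$. In the split case, all the objects involved are summands of $t^{-m}L/t^mL=Z^{\oplus2m}$.
\end{proof}

The next statement is in substance contained in \cite{bgw2}. We include a proof in the form that we need.

\begin{prop}\label{ic}
An idempotent complete exact category is determinantal.
\end{prop}
\begin{proof}
Let $I$ be a directed poset and $\varphi\colon I\to\Gamma(X)$ an order preserving map. Define $\D_h(\varphi)$ like $\D_h(X)$, with families indexed by $I$. It is the $2$-limit over $I$ of copies of $\Pp$, along the equivalences $-\otimes h(\varphi(j)/\varphi(i))$. As $I$ is contractible, evaluation at any $i\in I$ is an equivalence $\D_h(\varphi)\to\Pp$. By Theorem \ref{bgw}(3), it follows that $\D_h(X)$ is a torsor and that restriction $\D_h(X)\to\D_h(\varphi)$ is an equivalence.

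A filtration $X_\bullet$ of length $k$ is an object of $\dlim S_k\A$. Since $S_k\A$ is idempotent complete, $\Gamma(X_\bullet)$ is directed, and it maps to each $\Gamma(X_j/X_i)$.

Take $k=2$, $\Delta'\in\D_h(X')$ and $\Delta''\in\D_h(X'')$. For an element $L'\hrar L\epi L''$ of $\Gamma(X_\bullet)$, use Previdi's formula
$$\Delta(L_\bullet)=\Delta'(L')\otimes\Delta''(L'').$$
Define $\delta$ by decomposing $h(L_2/L_1)$ with $\lambda^{-1}$, permuting the factors, and applying $\delta'\otimes\delta''$. For $L_{1\bullet}\leq L_{2\bullet}\leq L_{3\bullet}$, the quotients form a $3\times3$ diagram with exact rows and columns. The symmetry of $h$ for this diagram is the transitivity of $\delta$. Hence $\Delta$ is the restriction of an essentially unique object $\mu(\Delta',\Delta'')$ of $\D_h(X)$. The functor $\mu$ is $\Pp$-bilinear, so it induces an equivalence of torsors.

For $k=3$, the two composites of $\mu$ restrict on $\Gamma(X_\bullet)$ to the two bracketings of $\Delta_1(L_1)\otimes\Delta_2(L_2/L_1)\otimes\Delta_3(L_3/L_2)$. The associator of $\Pp$ commutes with $\delta$ because $\lambda$ is associative, so it defines the associativity isomorphism. For $k=4$, the pentagon identity can be checked at one element of $\Gamma(X_\bullet)$, where it is the pentagon of $\Pp$. For $X'\oplus X''$, restrict to $\Gamma(X')\times\Gamma(X'')$. There the symmetry of $\Pp$ commutes with $\delta$, because $h$ is symmetric.
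\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Clearly (a) implies (b). Assume (b) and take $h$ trivial, so that $\D_h(X)=\Fun(\Gamma(X),\Pp)$. The choice $\Pp=\Zee$ shows that $\Gamma(X)$ is connected. The choice of $G$-torsors for $\Pp$ shows that $H^1(\Gamma(X),G)=0$ for every abelian group $G$. This gives (c).

Assume (c). By Lemma \ref{index} and cofinality, $V(\A)\to V(\hA)$ is bijective on $\pi_0$ and $\pi_1$, hence an equivalence. So $h$ extends, up to isomorphism, to a symmetric determinantal theory $\hat h$ on $\hA$. Regard $X$ as an object of $\dlim\hA$, and consider the restriction functor
$$\D_{\hat h}(X)\to\D_h(X).$$
By Proposition \ref{ic}, its source is a torsor. Choose an object $\Delta_0$ in it. Tensoring with $\Delta_0$ identifies the restriction functor with the inclusion of the constant functors $\Pp\to\Fun(\Gamma(X),\Pp)$. Each component of $\Pp$ is equivalent to the classifying groupoid of the abelian group $\pi_1\Pp$, so (c) makes this inclusion an equivalence. Restriction is natural in $X$ and commutes with the action of $\Pp$. It therefore transports the multiplicative structure of Proposition \ref{ic} to $\D_h$. This proves (a), and also $K_0(\A)=K_0(\hA)$.

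Finally, this equality means that each $P\in\hA$ satisfies $P\oplus B\in\A$ for some $B\in\A$. If $\A$ is weakly idempotent complete, the kernel $P$ of $P\oplus B\to B$ lies in $\A$. The converse is Proposition \ref{ic}.
\end{proof}

\begin{cor}\label{neeman}
If $n\geq1$ and $\dlimn{n}\A$ is determinantal, then $K_{-n}(\A)=0$. In particular, there is an abelian category $\A$ for which $\dlimn{2}\A$ is not determinantal.
\end{cor}
\begin{proof}
Every object of $\dlimn{n}\A$ is an extension of an ind-object by a pro-object, so $K_0(\dlimn{n}\A)=0$ by the Eilenberg swindle. The group $K_0$ of the idempotent completion is $K_{-n}(\A)$, by \cite{sa}. Now apply Theorem \ref{general}. An abelian category with $K_{-2}\neq0$ is constructed in \cite{ne}.
\end{proof}

\subsection{Asymptotically complete exact categories}
The following condition will let us verify (c) in the absence of idempotent completeness.

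\begin{definition}
The category $\A$ is \emph{asymptotically complete} if $\A$ and $\A^{op}$ both have the following property. For every chain $0=Y_0\hrar Y_1\hrar Y_2\hrar\cdots$ of admissible monomorphisms in the idempotent completion, with $Y_{i+2}/Y_i\in\A$ for all $i$, one has $Y_i\in\A$ for all large $i$.
\end{definition}

For split exact $\A$, this says that if $M_i\in\hA$ and $M_i\oplus M_{i+1}\in\A$ for all $i\geq1$, then $M_1\oplus\dots\oplus M_i\in\A$ for large $i$.

\begin{prop}\label{asymp}
If $\A$ is asymptotically complete, then every $\Gamma(X)$ is directed and codirected, and $\A$ is determinantal.
\end{prop}
\begin{proof}
Fix a presentation $(L_i)$ and a lattice $N$. Take a presentation $(N_j)$ with $N_0=N$, and interlace the two:
$$N_0\subset L_{i_1}\subset N_{j_1}\subset L_{i_2}\subset N_{j_2}\subset\cdots.$$
By Theorem \ref{bgw} for $\hA$, the quotients of these lattices by $N$ form a chain as in the definition. So $L_i/N\in\A$ for some $i$, and $N\leq L_i$ by Lemma \ref{order}. Interlacing downwards and using the condition on $\A^{op}$ gives $L_{-i}\leq N$ for some $i$. Thus $(L_i)$ is cofinal and coinitial. In particular $\Gamma(X)$ is contractible, and Theorem \ref{general} applies.
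\end{proof}

\section{Elementary $n$-Tate modules and their $K$-theory}

Let $R$ be a nonzero ring. In this section $\A$ is one of the following split exact categories:
\begin{itemize}
\item[(F)] the finitely generated free modules, with $R$ arbitrary;
\item[(P)] the category $P(R)$ of finitely generated projective modules, with $R$ commutative, Noetherian and connected.
\end{itemize}
Put $\T_n=\dlimn{n}\A$. Its objects are the \emph{elementary $n$-Tate modules}.

\subsection{Matrices and complexes}
If $\C$ is split exact, then so is $\dlim\C$, and each of its objects has the form $\bigoplus_{i\geq1}C_i\oplus\prod_{i\geq1}C'_i$, with formal sum and product (cf.\ \cite[\S5]{bgw1}). Indeed, one can split the quotients $L_i/L_{-i}$ of a presentation compatibly, by induction on $i$, and do the same for a short exact sequence.

Morphisms are matrices of morphisms of $\C$. They are column-finite between sums and row-finite between products. They are finitely supported from a product to a sum, and arbitrary from a sum to a product. An object of $\C$ counts both as a sum and as a product.

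For $C\in\C$ put $C^0=C$, $C^+=\bigoplus_{i\geq1}C$ and $C^-=\prod_{i\geq1}C$. For $\sigma\in\{0,+,-\}^n$ put
$$R^\sigma=(\cdots(R^{\sigma_1})^{\sigma_2}\cdots)^{\sigma_n}\in\T_n.$$
Write $\tau\leq\sigma$ if $\tau_i\in\{0,\sigma_i\}$ for all $i$. This is the poset of simplices of the boundary of the $n$-dimensional cross-polytope, with $0$ as the empty simplex.

A \emph{complex} is a downward closed subset $\Sigma$ of this poset. We call it \emph{nontrivial} if it contains some $\sigma\neq0$. Its realization $|\Sigma|$ is then a nonempty subcomplex of $S^{n-1}$, while $|\{0\}|=\emptyset$. Set
$$R^\Sigma=\bigoplus_{\sigma\in\Sigma}R^\sigma,\qquad\Ss(\Sigma)=\add(R^\Sigma)\subset\widehat\T_n,\qquad\Sigma_\epsilon=\{\tau:(\tau,\epsilon)\in\Sigma\}.$$
The $\Sigma_\epsilon$ are complexes, possibly empty, and $\Sigma_\pm\subset\Sigma_0$. We also write $\bar\sigma=\{\tau\leq\sigma\}$ and $\partial\sigma=\{\tau<\sigma\}$.

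\begin{lm}\label{absorb}
Consider a finite direct sum of objects of $\A$ and of objects $R^\sigma$. If the $\sigma$ which occur generate a nontrivial complex $\Sigma$, the sum is isomorphic to $R^\Sigma$.
\end{lm}
\begin{proof}
Reindexing gives $C^\pm\oplus C\cong C^\pm\cong C^\pm\oplus C^\pm$, and the functors $C\mapsto C^\pm$ are additive. Removing nonzero coordinates one at a time, we get $R^\sigma\oplus R^\tau\cong R^\sigma$ whenever $\tau\leq\sigma\neq0$. For $P\in\A$, the Eilenberg swindle gives $R^\tau\oplus P\cong R^\tau$ if $\tau$ has exactly one nonzero coordinate. So the given sum and $R^\Sigma$ are both isomorphic to the sum of the $R^\sigma$ over the maximal $\sigma\in\Sigma$.
\end{proof}

\begin{lm}\label{unique}
Over any nonzero ring, $R^\sigma\in\Ss(\Sigma)$ if and only if $\sigma\in\Sigma$.
\end{lm}
\begin{proof}
We prove necessity by induction on $n$, the case $n=0$ being clear. Write $\sigma=(\tau,\epsilon)$ and $D=R^\tau$. The identity of $D^\epsilon$ is a sum $f_0+f_++f_-$, where $f_\eta$ factors through a finite power of $(R^{\Sigma_\eta})^\eta$.

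If $\epsilon=0$, then $f_\pm$ factors through a finite power of $R^{\Sigma_\pm}$. Hence $D\in\Ss(\Sigma_0)$. If $\epsilon=+$, then $f_0$ and $f_-$ have finitely many nonzero rows. For large $i$, the identity of $D$ is therefore the entry $(f_+)_{ii}$, which factors through a finite power of $R^{\Sigma_+}$. Hence $D\in\Ss(\Sigma_+)$. The case $\epsilon=-$ is dual. In each case $\tau\in\Sigma_\epsilon$ by induction.
\end{proof}

\subsection{Classification}
\begin{theorem}\label{class}
An object of $\T_n$ either lies in $\A$ or is isomorphic to $R^\Sigma$ for a unique nontrivial complex $\Sigma$. The two cases exclude each other.
\end{theorem}

We call $\Sigma$ the \emph{type} of the object. Objects of $\A$ have type $\{0\}$.

\begin{proof}
Uniqueness and exclusiveness follow from Lemma \ref{unique}. For existence we use induction on $n$. By Lemma \ref{absorb}, it suffices to treat an infinite sum or product of nonzero objects $C_i\in\T_{n-1}$. There are finitely many types. After splitting off finitely many terms, we may assume that each type which occurs does so infinitely often. Let $\Theta$ be the union of these types.

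If $\Theta$ is nontrivial, group the $C_i$ into finite consecutive blocks, each containing all these types. Each block is isomorphic to $R^\Theta$. The sum or product is then $(R^\Theta)^\pm=\bigoplus_{\tau\in\Theta}R^{(\tau,\pm)}$.

If $\Theta=\{0\}$, we claim that $\bigoplus C_i\cong R^{(0,\dots,0,+)}$. This is clear in case (F). In case (P), morphisms between such formal sums are just linear maps of the actual direct sums. The claim is then Bass's theorem \cite{ba} that a projective module over a connected commutative Noetherian ring is free if it is not finitely generated. Products are treated by passing to dual modules.
\end{proof}

\subsection{The $K$-theory of a type}
The category $\Ss(\Sigma)$ is equivalent to that of finitely generated projective modules over $\End(R^\Sigma)$. Let $S|\Sigma|$ be the unreduced suspension of $|\Sigma|$, with $S\emptyset=S^0$.

\begin{theorem}\label{kth}
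For every complex $\Sigma$ containing $0$, there is an equivalence of nonconnective spectra
$$\KK(\Ss(\Sigma))\simeq\KK(R)\wedge S|\Sigma|.$$
\end{theorem}

We use the split case of Schlichting's localization theorem \cite[Theorem 2.10]{sc}. Let $\C$ be an idempotent complete full additive subcategory of an additive category $\U$. Suppose that each morphism from an object of $\C$ to an object $U\in\U$ factors through the first summand of a decomposition $U\cong C\oplus U'$ in $\U$, with $C\in\C$. Then $\KK(\C)\to\KK(\U)\to\KK(\U/\C)$ is a fibre sequence, where $\U/\C$ is the quotient by the morphisms factoring through $\C$. The dual statement also holds. Recall that $\KK$ is unchanged by idempotent completion.

\begin{proof}
Put $\kappa(\Sigma)=\KK(\Ss(\Sigma))$ and $H(\Sigma)=\hocolim_{\sigma\in\Sigma}\kappa(\bar\sigma)$. The inclusions of categories give a natural map $H(\Sigma)\to\kappa(\Sigma)$.

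For a \emph{cone} $\Theta\times\{0,+\}$ or $\Theta\times\{0,-\}$, the category $\Ss$ is $\add(D^+)$ or $\add(D^-)$, where $D=R^\Theta$. Its $K$-theory vanishes by the Eilenberg swindle. In particular $\kappa(\bar\sigma)\simeq0$ for $\sigma\neq0$, as one sees by using the last nonzero coordinate of $\sigma$. Also $\kappa(\{0\})=\KK(R)$.

Consider the map from the constant diagram $\KK(R)$ to the diagram $\kappa(\bar\sigma)$. Its fibre is zero at $\sigma=0$, and is the constant diagram $\KK(R)$ elsewhere. The nerve of $\Sigma\setminus\{0\}$ is $|\Sigma|$, and the nerve of $\Sigma$ is contractible. Hence $H(\Sigma)$ is the cofibre of $\KK(R)\wedge|\Sigma|_+\to\KK(R)$, that is,
$$H(\Sigma)\simeq\KK(R)\wedge S|\Sigma|.$$
In particular $H$ also vanishes on cones.

We show that $H\to\kappa$ is an equivalence by induction on $n$. The case $n=0$ is clear. Put $\Sigma'=(\Sigma_0\times\{0\})\cup(\Sigma_-\times\{0,-\})$, and consider the squares of inclusions
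$$
\begin{array}{ccc}
\Sigma_-\times\{0\}&\subset&\Sigma_-\times\{0,-\}\\
\cap&&\cap\\
\Sigma_0\times\{0\}&\subset&\Sigma'
\end{array}
\qquad\qquad
\begin{array}{ccc}
\Sigma_+\times\{0\}&\subset&\Sigma_+\times\{0,+\}\\
\cap&&\cap\\
\Sigma'&\subset&\Sigma.
\end{array}
$$
Each is the square of the intersection and union of two downward closed sets, so $H$ takes it to a homotopy pushout. By induction and the vanishing on cones, it suffices to prove the same for $\kappa$.

For the second square, put $D=R^{\Sigma_+}$ and $\C=\Ss(\Sigma')$. Let $\U$ consist of the objects isomorphic to $Y$ or $Y\oplus D^+$, with $Y\in\C$. This is an additive category with idempotent completion $\Ss(\Sigma)$. Objects of $\C$ are summands of formal products, so their maps to $D^+$ factor through finite partial sums. These partial sums lie in $\C$, because $\Sigma_+\subset\Sigma_0$, and their complements are isomorphic to $D^+$. Thus the localization theorem applies.

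Up to isomorphism, $\U/\C$ has only the objects $0$ and $D^+$. The endomorphisms of $D^+$ in $\U/\C$ are the column-finite matrices over $\End(D)$, modulo those with finitely many nonzero rows. The same description holds with $\Sigma'$ replaced by $\Sigma_+\times\{0\}$. So the two rows of the square have equivalent cofibres under $\kappa$, through the natural map.

For the first square use the dual argument, with $D=R^{\Sigma_-}$ and $\C=\Ss(\Sigma_0\times\{0\})$. Here every map from $D^-$ to an object of $\C$ factors through a finite partial product.
\end{proof}

\begin{cor}\label{stable}
Suppose $K_{-i}(R)=0$ for $1\leq i\leq n$, and let $\Sigma$ be nontrivial. Then $Y\oplus R^\Sigma\cong R^\Sigma$ for every $Y\in\Ss(\Sigma)$.
\end{cor}
\begin{proof}
The space $S|\Sigma|$ is connected and has dimension at most $n$. So the Atiyah--Hirzebruch terms $\widetilde H_p(S|\Sigma|;K_{-p}(R))$ all vanish, and $K_0(\Ss(\Sigma))=0$. Thus $Y\oplus(R^\Sigma)^{\oplus m}\cong(R^\Sigma)^{\oplus m}$ for some $m\geq1$. Now apply Lemma \ref{absorb}.
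\end{proof}

\section{Applications. The iteration of the determinantal torsor}

\subsection{Iteration}
\begin{theorem}\label{iteration}
Let $\A$ be the category of finitely generated free modules over a nonzero ring $R$, or the category $P(R)$ for a commutative Noetherian ring $R$. For $n\geq0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\T_n=\dlimn{n}\A$ is determinantal.
\item[(b)] $\Gamma(X)$ is connected for every $X\in\T_{n+1}$.
\item[(c)] $\Gamma(X)$ is directed and codirected for every $X\in\T_{n+1}$.
\item[(d)] $K_0(\A)=K_0(R)$, and $K_{-i}(R)=0$ for $1\leq i\leq n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{general} gives (c)$\Rightarrow$(a)$\Rightarrow$(b). A commutative Noetherian ring is a finite product of connected ones, and (b), (c), (d) can be checked on the factors. So we may assume that we are in case (F) or (P).

(b)$\Rightarrow$(d). By Theorem \ref{class} and Lemma \ref{unique}, the objects of $\T_n$ in $\Ss(\Sigma)$ are those whose type is contained in $\Sigma$. Lemma \ref{index}, applied to $\T_n$ and to the powers of $R^\Sigma$, shows that their classes generate $K_0(\Ss(\Sigma))$. For $\Sigma=\{0\}$ this says that $K_0(\A)=K_0(R)$. For nontrivial $\Sigma$ these classes vanish, by Lemma \ref{absorb}, so $K_0(\Ss(\Sigma))=0$. Take $\Sigma=\{0,+,-\}^i\times\{0\}^{n-i}$. Then $S|\Sigma|=S^i$, and Theorem \ref{kth} gives $K_{-i}(R)=0$.

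(d)$\Rightarrow$(c). By Proposition \ref{asymp}, it suffices to show that $\T_n$ is asymptotically complete. Let $M_i\in\widehat\T_n$, with $Z_i=M_i\oplus M_{i+1}\in\T_n$ for all $i\geq1$. Put $Y_i=M_1\oplus\dots\oplus M_i$. The objects $Y_{2j}=Z_1\oplus Z_3\oplus\dots\oplus Z_{2j-1}$ lie in $\T_n$. Let $\Sigma$ be the union of the types of the $Z_{2j-1}$. All the $M_i$ belong to $\Ss(\Sigma)$.

If $\Sigma$ is nontrivial, then $Y_{2j}\cong R^\Sigma$ for large $j$. By Corollary \ref{stable},
$$Y_{2j+1}\cong R^\Sigma\oplus M_{2j+1}\cong R^\Sigma.$$

If $\Sigma=\{0\}$, the $M_i$ are finitely generated projective modules, which settles case (P). In case (F), if almost all $M_i$ vanish, then $Y_{2j+1}=Y_{2j}$ for large $j$. Otherwise, infinitely many of the free modules $Z_{2j}$ are nonzero. Since $M_1$ is stably free by (d), the module $Y_{2j+1}=M_1\oplus Z_2\oplus\dots\oplus Z_{2j}$ is free for large $j$.
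\end{proof}

\begin{examples}
(1) If $R$ is commutative and regular Noetherian, then $\dlimn{n}P(R)$ is determinantal for every $n$.

(2) The coordinate ring $R$ of a complex affine nodal cubic has $K_{-1}(R)=\Zee$ and $K_{-2}(R)=0$. So $K_0(\T_2)=K_0(\widehat\T_2)=0$, although $\T_2$ is not determinantal. Thus the condition on $K_0$ in Theorem \ref{general} is not sufficient in general, and neither is the condition of Corollary \ref{neeman}.
\end{examples}

\subsection{$n$-Tate spaces}
\begin{theorem}\label{field}
Let $R$ be a division ring. Then $\T_n$ is idempotent complete for every $n$.
\end{theorem}

Together with Theorem \ref{class}, this classifies the countable $n$-Tate spaces of \cite{bgw1} over a field. Equivalently, by \cite{bgw3}, it classifies the finitely generated projective modules over their generating endomorphism ring. There are $3$ infinite dimensional spaces for $n=1$. For $n=2$ there are $46$, one for each nonempty subcomplex of the boundary of a square.

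The proof uses a gliding hump argument, of the kind familiar from purely infinite simple rings.

\begin{lm}\label{hump}
Let $R$ be a division ring and $a\in\End(R^\sigma)$. Either $a$ factors through an object of $\Ss(\partial\sigma)$, or $xay=1$ for some $x,y\in\End(R^\sigma)$.
\end{lm}
\begin{proof}
For $n=0$, either $a=0$ or $a$ is invertible. Let $\sigma=(\tau,\epsilon)$. The case $\epsilon=0$ is the induction hypothesis, and the case $\epsilon=-$ is the transpose of the case $\epsilon=+$. So let $a=(a_{ij})$ be a column-finite matrix over $\End(R^\tau)$. Let $I\subset\End(R^\tau)$ be the ideal of maps factoring through $\Ss(\partial\tau)$.

Suppose that only finitely many rows contain an entry outside $I$. These rows form a morphism which factors through a power of $R^{(\tau,0)}$. Each column of the remaining matrix factors through a finite power of $R^{\partial\tau}$, so that matrix factors through $(R^{\partial\tau})^+$. Both objects lie in $\Ss(\partial\sigma)$.

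Otherwise, choose successively entries $a_{i_rj_r}\notin I$, with $i_{r+1}$ beyond the supports of the columns $j_1,\dots,j_r$. The matrix $b=(a_{i_rj_s})_{r,s}$ is upper triangular, and it has the form $paq$ with $p,q\in\End(R^\sigma)$. By induction there are $x_r,y_r$ with $x_rb_{rr}y_r=1$. Then $\operatorname{diag}(x_r)\,b\,\operatorname{diag}(y_r)$ is upper unitriangular, hence invertible among column-finite matrices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Let $Y\in\widehat\T_n$, and choose a minimal complex $\Sigma$ with $Y\in\Ss(\Sigma)$. We may assume that $\Sigma$ is nontrivial. Let $\sigma^1,\dots,\sigma^r$ be its maximal elements.

Suppose that $Y\cong R^{\sigma^1}\oplus\dots\oplus R^{\sigma^{j-1}}\oplus Y'$, and put $\sigma=\sigma^j$. By minimality, $Y'\notin\Ss(\Sigma\setminus\{\sigma\})$. By Lemma \ref{absorb}, $Y'$ is the image of an idempotent $e$ of $R^\sigma\oplus R^{\Sigma\setminus\{\sigma\}}$. Let $a\in\End(R^\sigma)$ be the corner of $e$. If $a$ factored through $\Ss(\partial\sigma)$, then $e$, and hence the identity of $Y'$, would factor through $\Ss(\Sigma\setminus\{\sigma\})$. So $xay=1$ by Lemma \ref{hump}, and $R^\sigma$ is a summand of $Y'$.

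After $r$ steps we have $Y\cong R^\Sigma\oplus Y''$ with $Y''\in\Ss(\Sigma)$. The negative $K$-groups of a division ring vanish, so $Y\cong R^\Sigma$ by Corollary \ref{stable}.
\end{proof}

\subsection{Non-elementary $3$-Tate modules}
\begin{theorem}\label{artin}
Let $R$ be a commutative Noetherian ring. If $R$ is Artinian, then $\dlimn{n}P(R)$ is idempotent complete for every $n$. If $R$ is not Artinian and $n\geq3$, it is not even weakly idempotent complete.
\end{theorem}

For the second assertion we construct approximate local units. Sequences with $a_{m+1}a_m=a_m$ are a classical source of countably generated projective modules \cite{wh}. Ours satisfy this relation modulo operators with bounded image.

\begin{lm}\label{units}
Let $\pi\in R$ be non-nilpotent. There are an object $M=\bigoplus_{\ell\geq0}M_\ell$ of $\T_2$, with $M_\ell\cong R^+\in\T_1$, and endomorphisms $a_1,a_2,\dots$ of $M$ with the following properties. Here $M_{\leq m}=M_0\oplus\dots\oplus M_m$.
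\begin{enumerate}
\item All matrix coefficients of each $a_m$ are divisible by $\pi$.
\item $(1-a_{m+1})a_m$ has its image in $M_{\leq m}$.
\item The image of $a_1$ lies in no $M_{\leq N}$.
\end{enumerate}
\end{lm}
\begin{proof}
Fix $d\geq1$. Let $F_d$ be the free module with basis $e_J$, where $J$ runs over the sequences of integers $d=j_0\geq j_1\geq\dots\geq j_d\geq0$. Call $j_d$ the \emph{level} of $e_J$. Choose positive integers $c_d,c_{d-1},\dots,c_1$ successively so that $c_m>ds_m$, where $s_m=c_{m+1}+\dots+c_d$.

For a truncated sequence $J=(j_0,\dots,j_m)$, define $v_J\in F_d$ by descending induction on $m$:
$$v_J=e_J\quad(m=d),\qquad v_J=\sum_{j=0}^{j_m}\pi^{jc_{m+1}}v_{(J,j)}\quad(m<d).$$
The vector $v_J$ involves only basis vectors whose index extends $J$, so their levels are at most $j_m$. Let $\bar J=(j_0,\dots,j_m,j_m,\dots,j_m)$. The coefficient of $e_{\bar J}$ in $v_J$ is $\pi^{j_ms_m}$. Let $V_m$ be the span of the $v_J$ with $J=(j_0,\dots,j_m)$.

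For $1\leq m\leq d$, define $a_m$ on $F_d$ as follows. If $J'=(j_0,\dots,j_{m-1})$ and $0\leq j<j_{m-1}$, put
$$a_m\big(e_{\overline{(J',j)}}\big)=\pi^{c_m-js_m}\,v_{(J',j+1)}.$$
Send all other basis vectors to zero. The exponent is positive, the image of $a_m$ lies in $V_m$, and $a_m$ raises levels by at most one. We have $a_mv_{(J',j)}=\pi^{c_m}v_{(J',j+1)}$ for $j<j_{m-1}$, and $a_mv_{(J',j_{m-1})}=0$. Summing, we get
\begin{equation}\label{telescope}
a_mv_{J'}=v_{J'}-v_{(J',0)}.
\end{equation}
Since $v_{(J',0)}$ has level $0$, the operator $1-a_m$ maps $V_{m-1}$ into level $0$. For $m>d$, let $a_m$ be zero on $F_d$.

Let $M_\ell$ be the span of the basis vectors of level $\ell$ in $\bigoplus_dF_d$. Since $a_m$ raises levels by at most one, it defines an endomorphism of $M$ in $\T_2$, and (1) holds. On $F_d$, the image of $(1-a_{m+1})a_m$ has level $0$ if $d>m$, and has levels at most $d$ if $d\leq m$. This gives (2). By \eqref{telescope}, $a_1v_{(d)}$ has a coefficient $\pi^{ds_0}\neq0$ in level $d$. This gives (3).
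\end{proof}

\begin{proof}[Proof of Theorem \ref{artin}]
We may assume that $R$ is connected.

Suppose first that $R$ is Artinian, with nilpotent maximal ideal $\mathfrak m$. Reduction modulo $\mathfrak m$ is a full functor on $\T_n$, with nilpotent kernel. This follows by induction on $n$: matrices lift entry by entry, and each entry of a product of matrices is a finite sum of products. The same then holds on $\widehat\T_n$. For $Y\in\widehat\T_n$, Theorems \ref{field} and \ref{class} show that the reduction of $Y$ is isomorphic to the reduction of some $X\in\T_n$. Any lift $X\to Y$ of this isomorphism is invertible.

Suppose now that $R$ is not Artinian. There are primes $\mathfrak p\subsetneq\mathfrak q$, and an element $\pi\in\mathfrak q\setminus\mathfrak p$ is neither a unit nor nilpotent. Take $M$ and $a_m$ from Lemma \ref{units}. In $\T_3\subset\T_n$, form
$$Z=\bigoplus_{m\geq1}M,\qquad W=\bigoplus_{m\geq1}M_{\leq m}\cong R^{(+,0,+)}.$$
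Let $\iota_m\colon M\to Z$ be the inclusions. Define $u,r\in\End(Z)$ by
$$u\iota_m=\iota_m-\iota_{m+1}a_m,\qquad r\iota_m=\iota_m-(\iota_1+\dots+\iota_m)a_m.$$
Direct computation gives
$$ru\iota_m=\iota_m-(\iota_1+\dots+\iota_{m+1})(1-a_{m+1})a_m.$$
Thus $ru+\beta\alpha=1$. Here $\alpha\colon Z\to W$ is diagonal, with entries $(1-a_{m+1})a_m\colon M\to M_{\leq m}$, and $\beta\colon W\to Z$ is given on $M_{\leq m}$ by $\iota_1+\dots+\iota_{m+1}$. Therefore $(r,\beta)\colon Z\oplus W\to Z$ is a split epimorphism with section $\binom u\alpha$. Let $Y\in\widehat\T_n$ be its kernel. We show that $Y\notin\T_n$.

Modulo $\pi$ we have $u=1$ and $\alpha=0$, so $Y$ and $W$ have isomorphic reductions. If $Y$ were in $\T_n$, then Theorem \ref{class}, together with Lemma \ref{unique} over $R/\pi$, would give $Y\cong W$. The projector $1-\binom u\alpha(r,\beta)$ onto $Y$ would then factor through $W$. So would its corner $1-ur$, and so would the $(1,1)$ entry of $1-ur$, which is $a_1$.

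But a morphism $M\to W$ factors through a finite partial sum of $W$, which is an object of $\T_1$. A morphism from an object of $\T_1$ to $M$ has its image in some $M_{\leq N}$. This contradicts Lemma \ref{units}(3).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ak} S. Arkhipov, K. Kremnizer, \emph{2-gerbes and 2-Tate spaces}, in: Arithmetic and geometry around quantization, Progr. Math. 279, Birkh\"auser, 2010.
\bibitem{ba} H. Bass, \emph{Big projective modules are free}, Illinois J. Math. 7 (1963), 24--31.
\bibitem{be} A. Beilinson, \emph{How to glue perverse sheaves}, in: Lecture Notes in Math. 1289, Springer, 1987.
\bibitem{bgw1} O. Braunling, M. Groechenig, J. Wolfson, \emph{Tate objects in exact categories}, Mosc. Math. J. 16 (2016); arXiv:1402.4969.
\bibitem{bgw2} O. Braunling, M. Groechenig, J. Wolfson, \emph{The index map in algebraic $K$-theory}, Selecta Math. 24 (2018); arXiv:1410.1466.
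\bibitem{bgw3} O. Braunling, M. Groechenig, J. Wolfson, \emph{Operator ideals in Tate objects}, arXiv:1508.07880.
\bibitem{de} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987), 93--177.
\bibitem{dr} V. Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006.
\bibitem{ka} M. Kapranov, \emph{Semiinfinite symmetric powers}, arXiv:math/0107089.
\bibitem{ne} A. Neeman, \emph{A counterexample to vanishing conjectures for negative $K$-theory}, Invent. Math. 225 (2021); arXiv:2006.16536.
\bibitem{pw} E. Pedersen, C. Weibel, \emph{$K$-theory homology of spaces}, in: Lecture Notes in Math. 1370, Springer, 1989.
\bibitem{pr} L. Previdi, \emph{Sato Grassmannians for generalized Tate spaces}, arXiv:1002.4863.
\bibitem{sa} S. Saito, \emph{On Previdi's delooping conjecture for $K$-theory}, Algebra Number Theory 9 (2015); arXiv:1203.0831.
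\bibitem{sc} M. Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology 43 (2004), 1089--1103.
\bibitem{we} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.
\bibitem{wh} J. M. Whitehead, \emph{Projective modules and their trace ideals}, Comm. Algebra 8 (1980).
\end{thebibliography}

\end{document}
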